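\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=23 true cm, totalwidth=16 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\s}{\sigma}
\newcommand{\f}{\phi}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
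\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}

\title[The isomorphism problem for expansive dynamics]{The isomorphism problem for expansive dynamics on profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that decides whether two profinite groups with an expansive automorphism, or with an expansive endomorphism, are isomorphic. This solves Kitchens' classification problem for group shifts in its algorithmic form. The result is sharp: for expansive actions of $\Z^2$ the isomorphism problem is undecidable, even for mixing actions on nilpotent groups of class two.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\s$ of a profinite group $G$ is called \emph{expansive} when $G$ has an open subgroup $U$ such that the groups $\s^{-n}(U)$, $n\in\Z$, intersect trivially. For an endomorphism one requires the same with $n\in\N$. In both cases $(G,\s)$ is isomorphic to a \emph{group shift}: there are a finite group $\G$ and a subgroup $\mathcal{E}\leq\G\times\G$ such that $G$ is the group of all two-sided, respectively one-sided, sequences $(x_i)$ with $(x_i,x_{i+1})\in\mathcal{E}$ for all $i$, and $\s$ is the shift.

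In 1987 B.~Kitchens \cite{Kit} determined the two-sided group shifts up to topological conjugacy. He raised the problem of classifying them up to \emph{isomorphism}, that is, up to conjugacies that respect the group law. More than thirty years later M.~Wibmer \cite{Wib} described this problem as wide open. Since every finite group is a group shift, a list in closed form cannot be expected. What one can ask for, as in the case of finitely generated nilpotent groups \cite{GS}, is an effective classification. Our main result provides one (Theorem~\ref{theo: main} and Corollary~\ref{cor: list}).

\begin{theoA}
There is an algorithm that decides whether two given group shifts, both two-sided or both one-sided, are isomorphic, and that constructs an isomorphism if there is one. Consequently, there is a computable list that contains exactly one member of each isomorphism class of expansive automorphisms (respectively endomorphisms) of profinite groups, and the position of a given group shift in this list can be computed.
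\end{theoA}

No commutativity or irreducibility is assumed. We make no claim about the running time.

Earlier results on the problem concern special classes or incomplete invariants. F.~Fagnani \cite{Fag} classified the transitive abelian group shifts of exponent $p^2$, and Fagnani and S.~Zampieri \cite{FZ} treated torsion-free transitive shifts on modules over a principal ideal domain. M.~Boyle and M.~Schraudner \cite{BS} classified abelian group shifts of completely positive entropy up to the coarser relation of weak algebraic equivalence. For non-abelian groups there are the Jordan-H\"older theorems of G.~Willis \cite{Wil} and Wibmer \cite{Wib}. They identify the building blocks of a group shift and leave open how to distinguish the ways in which these blocks can be assembled.

An isomorphism is a sliding block code, so if one exists, a search will find it. The difficulty is to know when to stop. Already the full shift on $\F_p^n$ has the large automorphism group $\GL_n(\F_p[\s,\s^{-1}])$. Our first step is to show that this phenomenon is confined to the center. Modulo the center, every isomorphism is a block code of bounded range, followed by independent shifts on the factors of a central product (Theorem~\ref{theo: rigidity}). In particular (Corollary~\ref{cor: aut}):

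\begin{theoB}
Let $G$ be a two-sided group shift, let $H$ be the closure of its subgroup of homoclinic points and let $Z$ be the center of $H$. Then the automorphism group of $(G,\s)$ acts on $H/Z$ through a finitely generated virtually abelian group.
\end{theoB}

For full shifts on products of non-abelian simple groups, a related description of surjective endomorphisms is used in \cite{CDM}.

The second step deals with the center and is arithmetic. We reduce it to an orbit problem for the unit group of an algebra that is finite over $(\Z/N)[t]$ or $(\Z/N)[t,t^{-1}]$. Over $\Z$, problems of this kind are solved in \cite{GS}; see also \cite{BHJ}, where the isomorphism of lattices is treated as a principal ideal problem, as it is here. In positive characteristic, the conjugacy of $2\times 2$ matrices is treated in \cite{GI}. Lacking a reference for the general statement, we prove it by making classical arguments of Hey and Eichler effective.

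Group shifts on $\Z^d$ are also of finite type \cite{KS}, and P.~B\'eaur and J.~Kari \cite{BK} showed that many questions that are undecidable for general subshifts of finite type are decidable for them. One might therefore expect Theorem~A to hold in every dimension. It fails as soon as $d=2$ (Theorem~\ref{theo: undecidable}).

\begin{theoC}
Let $d\geq 2$ and let $p$ be an odd prime. There is a computable family $(G_n)_{n\in\Z}$ of mixing group shifts on $\Z^d$, all of nilpotency class two and exponent $p$, and all topologically conjugate to one another, such that the set $\{n\mid G_n\simeq G_0\}$ is undecidable.
\end{theoC}

The article is organized as follows. Section~\ref{sec: shifts} collects the facts about group shifts that we need and explains how to compute with them. Section~\ref{sec: rigidity} establishes rigidity modulo the center. Section~\ref{sec: units}, which involves no dynamics, solves the orbit problem. These results are combined in Section~\ref{sec: main} to prove Theorem~A. Theorem~C is proved in Section~\ref{sec: higher}.

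\section{Group shifts}\label{sec: shifts}

In this section we fix the notation and show that the constructions used later are effective. One-sided and two-sided group shifts are treated together: $\I$ denotes $\N=\{0,1,\ldots\}$ or $\Z$.

\subsection{Basic properties}

Let $\G$ be a finite group and let $\s$ be the shift on $\G^\I$, so that $\s(x)_i=x_{i+1}$. A \emph{group shift} on $\G$ is a closed subgroup $G\leq\G^\I$ with $\s(G)\subseteq G$, where equality is required if $\I=\Z$. A \emph{$\s$-subgroup} of $G$ is a subgroup that is itself a group shift. A \emph{morphism} is a continuous group homomorphism that commutes with $\s$. Morphisms are sliding block codes, and bijective morphisms are isomorphisms.

We use the following facts from \cite{Kit} and \cite[Sections 2, 3 and 6]{Wib}. Every group shift is \emph{$\ell$-step} for some $\ell$, i.e., it is defined by a subgroup of $\G^{\ell+1}$ of allowed blocks. This is the form in which group shifts are given to our algorithms. Passing to a higher block presentation, we can make a group shift $1$-step; its points are then the infinite paths in a directed graph with vertex set $\G$. The quotient of a group shift by a normal $\s$-subgroup is isomorphic to a group shift.

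The \emph{support} of $x\in G$ is $\{i\mid x_i\neq 1\}$. For $I\subseteq\I$, the points with support in $I$ form a normal subgroup $G_I$, which is finite if $I$ is finite. We write $G^\circ$ for the closure of the group of finitely supported, or \emph{homoclinic}, points. It is a normal $\s$-subgroup and it is preserved by isomorphisms. The finite group of points fixed by $\s^n$ is denoted by $\Fix_n(G)$.

The next two lemmas are standard. The first is a form of controllability, cf.\ \cite{FT}.

\begin{lemma}\label{lemma: generation}
Let $G$ be a $1$-step group shift on $\G$, let $r\geq|\G|$ and let $I$ be a finite interval. Then $G_I$ is generated by the groups $G_J$, where $J\subseteq I$ is an interval with at most $r$ elements.
\end{lemma}
\begin{proof}
Let $I=[a,b]$ with $b-a\geq r$ and let $x\in G_I$. There is a path from $x_a$ to $1$, and hence one with fewer than $r$ edges. Placing it at position $a$ and extending it by $1$'s gives $y\in G_{[a,a+r-1]}$ with $y_a=x_a$. Then $y^{-1}x\in G_{[a+1,b]}$, and we conclude by induction.
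\end{proof}

\begin{lemma}\label{lemma: periodic}\mbox{}
\begin{enumerate}
\item Under a surjective morphism, every periodic point has a periodic preimage.
\item The group $G/G^\circ$ is finite, and $G=G^\circ\Fix_n(G)$ for some $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fiber over a point of period $n$ is a non-empty subshift of finite type for $\s^n$, so it contains a periodic point. This proves (1).

For (2) it now suffices to know that $G/G^\circ$ is finite and that $\s$ is bijective on it. We may assume that $G$ is $1$-step and that all vertices and edges of its graph are used. If $\I=\N$, then $G^\circ$ consists of the paths through vertices from which $1$ can be reached, and the claim is \cite[Lemma 3.20]{Wib}. If $\I=\Z$, the edge group maps onto the vertex group under both projections. So all in-degrees and out-degrees are equal and every edge lies on a cycle. Hence $G^\circ$ is the set of paths in the connected component of $1$, which is open.
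\end{proof}

\subsection{Computing with group shifts}\label{subsec: computing}

By B\"uchi's theorem \cite{Buc}, the monadic second-order theory of $(\N,<)$ is decidable. The same follows for $(\Z,<)$ by folding. A point of $\G^\I$ is a finite tuple of subsets of $\I$. We can therefore decide every statement that is built from given group shifts, given block codes and the group operations by quantifying over points and coordinates. For example, we can decide whether a block code is a morphism, or an isomorphism, between given group shifts.

If a group shift or a block code is known to exist and is specified by such a statement, we can compute it by running through all candidates. This applies to kernels, images, preimages, products of normal $\s$-subgroups, fiber products, quotients and $G^\circ$. We can also list the finite groups $G_I$ and $\Fix_n(G)$.

Let $\I=\Z$ and let $C$ be a finite normal subgroup of $G$ consisting of homoclinic points. We write $\langle C\rangle_\s$ for the closed subgroup generated by the translates of $C$. Since these translates are normal, $\langle C\rangle_\s$ is the image of the block code
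$$C^\Z\to G,\qquad (c_i)\mapsto\prod_{i\in\Z}\s^{-i}(c_i),$$
the product being taken in increasing order. So $\langle C\rangle_\s$ can be computed.

\begin{lemma}\label{lemma: commutator}
The closed commutator subgroup of a group shift $G$ can be computed, and hence so can $G^{\mathrm{ab}}=G/\ov{[G,G]}$.
\end{lemma}
\begin{proof}
Let $G$ be $1$-step on $\G$, and put $r=|\G|$, $S=G_{[0,r-1]}$ and $C=[S,G]\leq S$. Assume first that $\I=\Z$. By Lemma~\ref{lemma: generation}, $G^\circ$ is central modulo $\langle C\rangle_\s$. If $G=G^\circ F$ with $F=\Fix_n(G)$, it follows that $\ov{[G,G]}=\langle C\rangle_\s[F,F]$.

If $\I=\N$, let $G^*$ be the two-sided group shift with the same graph and let $\pi\colon G^*\to G$ be the restriction. A path with $r$ edges contains a cycle, so $\s^r(G)\subseteq\pi(G^*)=\s^r(\pi(G^*))$. As $S=\ker(\s^r)$, we get $G=S\pi(G^*)$. Thus $\ov{[G,G]}=C\,\pi\big(\ov{[G^*,G^*]}\big)$.
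\end{proof}

Fix $n,N\geq1$, put $t=\s^n$ and let
\begin{equation}\label{eq: R}
R=(\Z/N)[t]\ \text{ if }\I=\N,\qquad R=(\Z/N)[t,t^{-1}]\ \text{ if }\I=\Z.
\end{equation}
Linear algebra with finitely generated $R$-modules is effective: one can solve linear systems and compute kernels and modules of homomorphisms \cite[Chapters 3 and 4]{AL}.

Let $A$ be an abelian group shift of exponent dividing $N$. We may assume that its alphabet is abelian. The Pontryagin dual $\widehat{A}$ is generated by the translates of the characters of the alphabet, and the relations are the translates of the annihilator of the group of allowed blocks. So $\widehat{A}$ is an $R$-module with a known finite presentation. If $B$ is another such group shift, the continuous homomorphisms $A\to B$ that commute with $t$ form the module $\Hom_R(\widehat{B},\widehat{A})$. Together with Lemma~\ref{lemma: commutator} this gives:

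\begin{cor}\label{cor: hom}
Let $X$ be a group shift and $B$ an abelian group shift, both of exponent dividing $N$. The continuous homomorphisms $X\to B$ that commute with $t$ form a finitely generated $R$-module $\Hom_t(X,B)$. A presentation of it can be computed, as can the linear maps between such modules that are induced by given homomorphisms commuting with $t$.\qed
\end{cor}

\section{Rigidity modulo the center}\label{sec: rigidity}

In this section we determine what an isomorphism can do modulo the center. The idea is that the order of a finite normal subgroup bounds the number of positions at which it is not central, and that an isomorphism preserves this order.

Let $G$ and $G'$ be $1$-step group shifts and let $r$ be at least the order of both alphabets. Put $H=G^\circ$ and $S=G_{[0,r-1]}$. We define a morphism
$$\kappa\colon G\to\Aut(S)^\I$$
by letting $\kappa(x)_i$ be conjugation by $\s^i(x)$, and we set $Z=H\cap\ker(\kappa)$. The corresponding objects for $G'$ carry a prime.

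\begin{lemma}\label{lemma: center}
The group $Z$ is the largest $\s$-subgroup contained in the center of $H$. If $\I=\Z$, it is the center of $H$.
\end{lemma}
\begin{proof}
Let $x\in Z$ and $y\in G_{[i,i+r-1]}$. The commutator $[x,y]$ is supported in $[i,i+r-1]$, and $\s^i([x,y])=1$ because $\s^i(y)\in S$. So $[x,y]=1$, and $x$ is central in $H$ by Lemma~\ref{lemma: generation}. Conversely, a central $\s$-subgroup of $H$ lies in $\ker(\kappa)$ because $S\leq H$. If $\I=\Z$, the center of $H$ is a $\s$-subgroup.
\end{proof}

We write $\ov{x}=\kappa(x)$, and we identify $X/Z$ with $\ov{X}=\kappa(X)$ whenever $Z\leq X\leq H$. By Lemma~\ref{lemma: center}, an isomorphism $\f\colon G\to G'$ maps $Z$ onto $Z'$ and induces an isomorphism $\ov{\f}\colon\ov{H}\to\ov{H'}$. In the one-sided case there is very little freedom.

\begin{prop}\label{prop: one-sided rigidity}
If $\I=\N$, one can compute a finite set of isomorphisms $\ov{H}\to\ov{H'}$ that contains $\ov{\f}$ for every isomorphism $\f\colon G\to G'$.
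\end{prop}
\begin{proof}
Since $S$ and $S'$ are the kernels of $\s^r$, the map $\f$ restricts to an isomorphism $\gamma\colon S\to S'$. We have $\kappa'(\f(x))_i=\gamma\,\kappa(x)_i\,\gamma^{-1}$ for all $i$, so $\ov{\f}$ is determined by $\gamma$.
\end{proof}

For the rest of this section let $\I=\Z$. A \emph{central decomposition} of $H$ is a tuple $(H_1,\ldots,H_m)$, $m\geq1$, of normal $\s$-subgroups of $G$ that contain $Z$, commute pairwise and have product $H$. Suppose that $x_j\in H_j$ and $x_1\cdots x_m\in Z$. Then $x_j$ commutes with $H_j$ as well as with all other $H_i$, so $x_j\in Z$. Therefore
\begin{equation}\label{eq: direct}
\ov{H}=\ov{H_1}\times\cdots\times\ov{H_m}.
\end{equation}

\begin{defi}
A \emph{template} consists of central decompositions $(H_1,\ldots,H_m)$ of $H$ and $(H_1',\ldots,H_m')$ of $H'$, together with isomorphisms $\alpha_j\colon\ov{H_j}\to\ov{H'_j}$. An isomorphism $\f\colon G\to G'$ \emph{fits} the template if there are $k_1,\ldots,k_m\in\Z$ such that $\ov{\f}$ restricts to $\s^{k_j}\alpha_j$ on $\ov{H_j}$ for every $j$.
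\end{defi}

\begin{theo}\label{theo: rigidity}
Given two-sided group shifts $G$ and $G'$, one can compute a finite set of templates such that every isomorphism $G\to G'$ fits one of them.
\end{theo}
\begin{proof}
The commutator induces a continuous map $\ov{H'}\times\ov{H'}\to H'$ that commutes with $\s$. It is thus a block code. Compute an $\ell$ such that the coordinate $0$ of this code depends only on the coordinates in $[-\ell,\ell]$, and such that $\ov{H'}$ is $\ell$-step. Put $L=2\ell+r$ and $b=Lr|S|$.

Let $\f\colon G\to G'$ be an isomorphism. Then $M=\f(S)$ is a finite normal subgroup of $G'$, and its translates generate a dense subgroup of $H'$ by Lemma~\ref{lemma: generation}. Let $T\subseteq\Z$ be the union of the supports of the points $\ov{x}$, $x\in M$.

\medskip
\emph{Step 1: $|T|\leq r|S|$.} For $i\in T$, the group $M$ does not commute with $\s^{-i}(S')=G'_{[i,i+r-1]}$. Both groups are normal, so $M\cap G'_{[i,i+r-1]}\neq1$. If $i$ runs through the elements of $T$ in one residue class modulo $r$, these non-trivial subgroups of $M$ have disjoint supports. Hence there are at most $|M|=|S|$ such $i$.

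\medskip
If $T$ is empty, then $H$ and $H'$ are abelian and $\f$ fits the unique template with $m=1$. So we assume that $T\neq\emptyset$. We cut $T$ wherever two consecutive elements differ by more than $L$. This gives a partition $T=T_1\cup\ldots\cup T_m$ with $m\leq r|S|$. Distinct parts have distance greater than $L$, and $T_j\subseteq[a_j,a_j+b]$, where $a_j=\min T_j$.

\medskip
\emph{Step 2: The partition defines a central decomposition of $H'$.} For $x\in M$, let $x^{(j)}$ be the sequence that agrees with $\ov{x}$ on $T_j$ and is trivial elsewhere. An interval with $\ell+1$ elements meets at most one part of $T$. So every block of length $\ell+1$ in $x^{(j)}$ is trivial or a block of $\ov{x}$, and hence $x^{(j)}\in\ov{H'}$. Since multiplication is coordinatewise, $M_j=\{x^{(j)}\mid x\in M\}$ is a finite normal subgroup of $\kappa'(G')$. Let $H_j'$ be the preimage of $\langle M_j\rangle_\s$ in $H'$. It is a normal $\s$-subgroup of $G'$. The product of the $H_j'$ is closed and contains all translates of $M$, so it equals $H'$.

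Let $i\neq j$. To show that $H'_i$ and $H'_j$ commute, it suffices to show that the commutator of $\s^u(x^{(i)})$ and $\s^v(y^{(j)})$, formed in $H'$, is trivial at the coordinate $0$ for all $x,y\in M$ and $u,v\in\Z$. Suppose it is not. Then neither of the two sequences is trivial on $[-\ell,\ell]$. So $[u-\ell,u+\ell]$ meets $T_i$ and $[v-\ell,v+\ell]$ meets $T_j$, and these intervals meet no other parts of $T$. Thus the two sequences agree on $[-\ell,\ell]$ with $\s^u(\ov{x})$ and $\s^v(\ov{y})$, and we find $[\s^u(x),\s^v(y)]\neq1$. On the other hand $|u-v|>L-2\ell=r$. So $\s^u(S)$ and $\s^v(S)$ have disjoint supports and commute. Applying $\f$ gives a contradiction.

\medskip
Put $H_j=\f^{-1}(H'_j)$ and let $\alpha_j$ be the restriction of $\s^{a_j}\ov{\f}$ to $\ov{H_j}$. This is a template, and $\f$ fits it.

\medskip
\emph{Step 3: The template lies in a computable finite set.} Using \eqref{eq: direct}, let $\beta\colon H\to\ov{H'}$ be the composition of $\kappa$ with $\alpha_1\times\cdots\times\alpha_m$. For $s\in S$, the point $\beta(s)=\prod_j\s^{a_j}(\f(s)^{(j)})$ is supported in $[0,b]$. Hence
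\begin{equation}\label{eq: range}
\beta(y)_0=1\quad\text{ for all } y\in G_{[i,i+r-1]}\text{ with } i\notin[-b,0].
\end{equation}
Let $x\in H$ be trivial on $[-b,0]$. If $x$ is homoclinic, it is the product of its parts to the left and to the right of this interval. These lie in $G$ because $G$ is $1$-step. By Lemma~\ref{lemma: generation} they are products of points as in \eqref{eq: range}, so $\beta(x)_0=1$. By density the same holds if $x$ is not homoclinic. Thus $\beta$ is a block code with window $[-b,0]$.

Moreover, $\ov{H'_j}=\langle\s^{a_j}(M_j)\rangle_\s$, where $\s^{a_j}(M_j)$ is a normal subgroup of $\ov{H'}$ supported in $[0,b]$, and $H_j=\beta^{-1}(\ov{H'_j})$. So the template is determined by a block code with window $[-b,0]$ and at most $r|S|$ subgroups of a known finite group. There are finitely many such data, independently of $\f$. By Section~\ref{subsec: computing} we can decide which of them define templates.
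\end{proof}

\begin{cor}\label{cor: aut}
For a two-sided group shift $G$, the group $\mathcal{A}=\{\ov{\f}\mid\f\in\Aut(G,\s)\}$ is finitely generated and virtually abelian.
\end{cor}
\begin{proof}
By Theorem~\ref{theo: rigidity}, $\mathcal{A}$ is covered by finitely many cosets of finitely generated abelian subgroups $\Theta_i$ of $\Aut(\ov{H},\s)$. It is therefore a finite union of cosets of the groups $\mathcal{A}\cap\Theta_i$. By B.~H.~Neumann's lemma \cite{Neu}, one of these has finite index in $\mathcal{A}$.
\end{proof}

\begin{ex}
If $\G_1$ and $\G_2$ are non-abelian, the automorphisms $\s^{k_1}\times\s^{k_2}$ of $\G_1^\Z\times\G_2^\Z$ are pairwise distinct modulo the center. So the integers $k_j$ cannot be bounded, and neither can their differences.
\end{ex}

\section{Orbits of unit groups}\label{sec: units}

In this section $R$ is one of the two rings in \eqref{eq: R}. An \emph{algebra} is an associative $R$-algebra that is finitely generated as an $R$-module. All modules are finitely generated and are given by presentations. Our goal is Proposition~\ref{prop: orbit with shifts}, which will take care of the center and of the integers $k_j$ at the same time.

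\subsection{Free modules of rank one}

When $N=p$ is prime, we write $K=\F_p(t)$. An \emph{order} in a finite-dimensional $K$-algebra $D$ is an $R$-subalgebra $\cO$ that is finitely generated as a module and spans $D$. For $a\in\cO$ we put
$$\|a\|=[\cO:a\cO]=|R/\Nm_{D/K}(a)R|.$$
This is finite if and only if $a\in D^\times$. The following lemma is phrased so that we never have to decide whether $D$ is a division algebra.

\begin{lemma}\label{lemma: division}
There is a procedure that takes an order $\cO\subseteq D$, an integer $h\geq1$ and a non-zero $c\in R$, and either runs forever or returns the image of $\{a\in\cO\mid\|a\|=h\}$ in $\cO/c\cO$. It halts if $D$ is a division algebra.
\end{lemma}
\begin{proof}
Let $\mathfrak{o}\subseteq K$ be the ring of rational functions that are regular at $\infty$ and, if $R$ is the Laurent ring, also at $0$. It is a semilocal principal ideal domain with finite residue fields. Let $\varpi$ generate its Jacobson radical, and fix an $\mathfrak{o}$-order $\Omega$ in $D$. Let $\mathcal{L}$ be the set of full $\mathfrak{o}$-lattices $L\subseteq D$ with $L\Omega=L$. We call $L$ and $L'$ neighbors if $\varpi L\subseteq L'\subseteq\varpi^{-1}L$. This makes $\mathcal{L}$ a locally finite graph on which $D^\times$ acts by left multiplication. The graph is connected, as the chains $(\varpi^iL)_{i\in\Z}$ and $(L'+\varpi^iL)_{i\in\Z}$ show.

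Put $\vol(L)=[L:L\cap\Omega]/[\Omega:L\cap\Omega]$. The product formula gives $\vol(aL)=\|a\|\vol(L)$ for $a\in\cO\cap D^\times$. In particular, multiplication by $t+1$ multiplies volumes by $q=p^{\dim D}$. The set $\cO\cap L$ is finite and computable, since the coordinates of its elements in a basis of $\cO$ have bounded degrees. The group $D/(\cO+L)$ is finite because $K=R+\mathfrak{o}$. For $L\subseteq L'$ there is an exact sequence
$$0\to\cO\cap L\to\cO\cap L'\to L'/L\to D/(\cO+L)\to D/(\cO+L')\to0,$$
so $|\cO\cap L|/|D/(\cO+L)|$ is proportional to $\vol(L)$. Hence there is a constant $V$ such that $\cO\cap L\neq0$ whenever $\vol(L)\geq V$.

Let $U$ be the kernel of $\cO^\times\to(\cO/c\cO)^\times$ and let $\Delta=U\cdot(t+1)^\Z$. The procedure searches for a finite non-empty set $\mathcal{F}\subseteq\mathcal{L}$, together with elements of $\Delta$ that move each neighbor of a member of $\mathcal{F}$ into $\mathcal{F}$. If it finds them, then $\Delta\mathcal{F}=\mathcal{L}$ by connectedness. Now let $a\in\cO$ with $\|a\|=h$. There are $u\in U$, $k\in\Z$ and $L\in\mathcal{F}$ with $ua\Omega=(t+1)^kL$, and $k$ is determined by $h=q^k\vol(L)$. So $ua$ lies in one of finitely many known sets $\cO\cap(t+1)^kL$. As $\|ua\|=h$ and $ua\equiv a\bmod c$, the required image can be read off from these sets.

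The search succeeds if $\Delta$ has finitely many orbits on $\mathcal{L}$. We verify this for a division algebra $D$. Every orbit contains an $L$ with $V\leq\vol(L)<qV$. Choose a non-zero $a\in\cO\cap L$. Then $a^{-1}\cO\supseteq\cO$ and $a^{-1}L\supseteq\Omega$, and the product of the two indices is $\vol(L)<qV$. So there are only finitely many possibilities for the pair $(a^{-1}\cO,a^{-1}L)$. If $(L,a)$ and $(L',a')$ yield the same pair, then $a'a^{-1}$ is a unit of $\cO$ that maps $L$ to $L'$. Since $U$ has finite index in $\cO^\times$, the claim follows.
\end{proof}

For the remaining simple algebras we use two classical theorems. Let $B$ be a central simple algebra over a global function field $F$.
\begin{itemize}
\item \emph{Norm theorem} \cite[Chapter XI, \S3]{Wei}: The reduced norm $\Nrd\colon B^\times\to F^\times$ is surjective.
\item \emph{Strong approximation} \cite[Theorem A]{Pra}: If $B$ is not a division algebra, then $\SL_1(B)$ is dense in the restricted product of the groups $\SL_1(B_w)$, where $w$ runs through the places of $F$ outside a given non-empty finite set.
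\end{itemize}
We also use that the radical of a finite-dimensional $\F_p(t)$-algebra, and the simple factors of a semisimple one, can be computed \cite{IRS}.

\begin{prop}\label{prop: free}
Given an algebra $E$ and a right $E$-module $P$, one can decide whether $P\simeq E$ and, if so, find a generator of $P$.
\end{prop}
\begin{proof}
If $P$ is cyclic, a search finds a generator $f$. Surjective endomorphisms of Noetherian modules are injective, so $P\simeq E$ if and only if the annihilator of $f$ is zero. It therefore suffices to give a second procedure, to be run in parallel with the search, \emph{that halts if $P$ is not cyclic and does not halt if $P\simeq E$}.

\medskip
\emph{Reduction to orders.} For this task we may replace $(E,P)$ by $(E/J,P/PJ)$, where $J$ is a nilpotent ideal, and we may treat the factors of a product of rings in parallel. If $J$ is the largest nilpotent ideal, then $E/J$ is semiprime and is a product of algebras over the rings $R/pR$, where $p$ is prime. In each factor the torsion submodule is a finite semiprime ideal. It thus has an identity element and splits off. So $E/J$ is a product of a finite ring and of orders in semisimple algebras. An ideal and a decomposition with this property can be recognized, so they can be found by search. For a finite ring the task is trivial.

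We may thus assume that $N=p$ and that $E$ is an order in a semisimple $K$-algebra $A$. If $P$ has torsion or $P\otimes K\not\simeq A$, we halt. The second condition is decidable: $P\otimes K\simeq A$ if and only if the dimensions agree and the determinant of $e\mapsto fe$ is a non-zero polynomial in the coordinates of $f\in P\otimes K$. Otherwise we identify $P$ with a right ideal of $E$ of finite index $h$. Then $f\in P$ is a generator if and only if $[E:fE]=h$.

\medskip
\emph{The procedure.} Write $A=\prod_iA_i$, where $A_i$ is simple of dimension $n_i^2$ over its center $F_i$. For a set $I$ of indices put
$$(C_i,\nu_i,d_i)=\begin{cases}(A_i,\mathrm{id},1)&\text{if } i\in I,\\ (F_i,\Nrd,n_i)&\text{if } i\notin I.\end{cases}$$
Then $\nu=\prod\nu_i\colon A\to\prod C_i$ is multiplicative and $\Nm_{A/K}(f)=\prod\Nm_{C_i/K}(\nu_i(f))^{d_i}$. Choose orders $\cO_i\subseteq C_i$ such that $\nu$, written in an $R$-basis of $E$, is a polynomial with coefficients in $\cO=\prod\cO_i$. This is possible because the coefficients of the reduced norm on an order are integral over $R$. Let
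$$\Sigma=\Big\{(a_i)\in\cO\ \Big|\ \prod\|a_i\|^{d_i}=h\Big\}.$$
An element $f\in P$ is a generator if and only if $\nu(f)\in\Sigma$. The set $\Sigma$ is a finite union of products of sets as in Lemma~\ref{lemma: division}. For all $I$ and all non-zero $c\in R$ in parallel, we try to compute the image of $\Sigma$ in $\cO/c\cO$. We halt as soon as one of these images turns out to be disjoint from the image of $\nu(P)$. If $P$ is cyclic, this never happens.

\medskip
\emph{Termination.} Assume that the procedure does not halt. We have to show that $P$ is cyclic. Let $I$ be the set of $i$ such that $A_i$ is a division algebra. Then all $C_i$ are division algebras, so $\nu(P)$ meets $\Sigma$ modulo every $c$.

Let $v$ run through the maximal ideals of $R$ and denote completion by a subscript. For almost all $v$, the order $E_v$ is the product of the $\cO_{i,v}$, $i\in I$, and of full matrix rings over the $\cO_{i,v}$, $i\notin I$. Then $\nu(E_v^\times)=\cO_v^\times$. For the remaining $v$, the group $\nu(E_v^\times)$ is open in $\cO_v^\times$, since the reduced norm over a local field is an open map. Hence there is a non-zero $c\in R$ with
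$$\nu(E_v^\times)\supseteq\cO_v^\times\cap(1+c\cO_v)\quad\text{for all } v.$$
Passing to a multiple of $c$, we may assume that $cE\subseteq P$. As $R$ has only finitely many ideals of index at most $h$, we may also assume that $ca^{-1}\in\cO$ for all $a\in\Sigma$.

Choose $f\in P$ and $a\in\Sigma$ with $\nu(f)\equiv a\bmod c^2\cO$. If $v$ divides $c$, then $a^{-1}\nu(f)$ lies in the group $1+c\cO_v$, so $\nu(f_v)=a$ for some $f_v\in fE_v^\times\subseteq P_v$. If $v$ does not divide $c$, then $a\in\cO_v^\times$, so $\nu(f_v)=a$ for some $f_v\in E_v^\times\subseteq P_v$. By the norm theorem there is a $g\in A^\times$ with $\nu(g)=a$. The adelic points $(x_v)$ of $\ker(\nu)=\prod_{i\notin I}\SL_1(A_i)$ that satisfy $gx_v\in P_v$ for all $v$ form an open set, which contains $(g^{-1}f_v)$. By strong approximation this set contains a global point $x$. Then $gx\in P$ and $\nu(gx)=a\in\Sigma$, so $gx$ generates $P$.
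\end{proof}

\subsection{The orbit problem}

\begin{cor}\label{cor: orbit}
Given an algebra $E$, a left $E$-module $V$ and $v,w\in V$, one can decide whether $w\in E^\times v$.
\end{cor}
\begin{proof}
Consider the subalgebra $\widetilde{E}=\{(\lambda,e)\mid ev=\lambda v\}$ of $R\times E$ and the right $\widetilde{E}$-module $\widetilde{P}=\{(\lambda,e)\in R\times E\mid ev=\lambda w\}$. If $w=uv$ with $u\in E^\times$, then $\widetilde{P}=(1,u)\widetilde{E}$ is free of rank one and all its generators are units of $R\times E$. Conversely, if $(\lambda,e)\in\widetilde{P}$ is a unit of $R\times E$, then $w=\lambda^{-1}ev$. So we apply Proposition~\ref{prop: free} and, if $\widetilde{P}\simeq\widetilde{E}$, test whether the generator is a unit.
\end{proof}

From now on let $R=(\Z/N)[t,t^{-1}]$. Let $V=V_1\oplus\ldots\oplus V_m$ be a direct sum of left $E$-modules and let $v\in V$. For $k\in\Z^m$, let $\tau_k$ act on $V_j$ as $t^{k_j}$. For $J\subseteq\{1,\ldots,m\}$, let $\varepsilon_J$ be the projection onto $\bigoplus_{j\in J}V_j$ and let $1_J\in\Z^m$ be the indicator vector of $J$. The maps $\tau_k$ and $\varepsilon_J$ commute with $E$. We call $J$ \emph{loose} if $(t^n-1)\varepsilon_Jv\in Ev$ for some $n\geq1$.

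\begin{lemma}\label{lemma: loose}
If $J$ is loose, there are $n_J\geq1$ and $y\in E^\times$ such that $yv=\tau_{n_J1_J}v$.
\end{lemma}
\begin{proof}
The conclusion is inherited by multiples of $n_J$, so we may assume that $N$ is a power of a prime $p$. Let $c=t^n-1$ and $x\in E$ satisfy $xv=c\,\varepsilon_Jv$. Then
$$g(x)v=g(c)\varepsilon_Jv+g(0)(1-\varepsilon_J)v\quad\text{ for all } g\in R[X].$$
Choose a monic $\chi\in R[X]$ that is divisible by $X(X-c)$ and satisfies $\chi(x)=0$. Over the domain $R/pR$ write $\chi=(X-c)^e\chi_1$ with $\chi_1(c)\neq0$. Then $e\geq 1$ and $\chi_1(0)=0$. The ideal generated by $(X-c)^e$ and $\chi_1$ contains $\chi_1(c)^e$. It therefore contains $t^l-1$ for some $l\geq1$, because the proper quotients of $R/pR$ are finite. Hence there is a $g\in R[X]$ with
$$g\equiv1\bmod(p,\chi_1)\quad\text{ and }\quad g\equiv t^l\bmod(p,(X-c)^e).$$
No maximal ideal of $R[X]$ contains both $g$ and $\chi$, so $g(x)\in E^\times$. From $g(0)\equiv1$ and $g(c)\equiv t^l$ modulo $p$ we get $g(0)^N=1$ and $g(c)^N=t^{lN}$. So we can take $y=g(x)^N$ and $n_J=lN$.
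\end{proof}

\begin{prop}\label{prop: orbit with shifts}
Given $E$, $V=V_1\oplus\ldots\oplus V_m$ and $v,w\in V$, one can decide whether $\tau_kw\in E^\times v$ for some $k\in\Z^m$.
\end{prop}
\begin{proof}
Call such a $k$ a \emph{solution}. By Corollary~\ref{cor: orbit} it suffices to compute a finite set that contains a solution if there is one.

Let $W=V/Ev$ and compute generators $\lambda_1,\ldots,\lambda_s$ of $\Hom_R(W,R)$, regarded as linear forms on $V$. The total ring of fractions $Q$ of $R$ is a finite product of local Artinian principal ideal rings, so $W\otimes Q$ embeds into a free $Q$-module. Every non-zero divisor of $R$ generates an ideal of finite index and thus divides some $t^n-1$. Therefore an element of $W$ is killed by all $\lambda_i$ if and only if it is killed by some $t^n-1$. In particular, we can decide which sets $J$ are loose. For each loose $J$ we find, by search, an integer $n_J$ as in Lemma~\ref{lemma: loose}. If $\tau_kw=uv$, then $\tau_{k-n_J1_J}w=uy^{-1}v$. So if $k$ is a solution and $J$ is loose, then $k-n_J1_J$ is a solution.

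Choose $B$ larger than all $n_J$ and such that the Laurent polynomials $\lambda_i(\varepsilon_{\{j\}}w)$ involve only exponents in $[-B/2,B/2]$. Let $k$ be a solution for which $\max k_j-\min k_j$ is minimal, say $\tau_kw=uv$. Since $t\in E^\times$, we may assume that $\min k_j=0$. We claim that $\max k_j\leq mB$.

Otherwise there is a proper non-empty set $J$ with $k_j-k_{j'}>B$ for all $j\in J$ and $j'\notin J$. We have
$$\sum_{j=1}^mt^{k_j}\lambda_i(\varepsilon_{\{j\}}w)=\lambda_i(uv)=0.$$
The terms with $j\in J$ and the terms with $j\notin J$ have no monomial in common, so $\lambda_i(\varepsilon_J\tau_kw)=0$ for all $i$. Thus $(t^n-1)\varepsilon_Juv\in Ev$ for some $n$. Multiplying by $u^{-1}$ shows that $J$ is loose. But then the solution $k-n_J1_J$ contradicts the choice of $k$.
\end{proof}

\section{The isomorphism theorem}\label{sec: main}

In this section we prove Theorem~A. We keep the notation $H$, $Z$, $H'$, $Z'$ from Section~\ref{sec: rigidity}, and we let $N$ be a common multiple of the exponents of $G$ and $G'$. An isomorphism will be assembled from three pieces: a map on a finite group of periodic points that covers $G/H$, a map on $H/Z$, and a map on $Z$. We first show that lifting a map from $H/Z$ is a linear problem.

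Let $\Phi$ be a $\s$-subgroup of $\Fix_n(G)$ and let $\theta\colon\Phi\to G'$ be a morphism. The group $\Phi$ acts on $G$ by conjugation, and on $G'$ by conjugation through $\theta$. Both actions commute with $t=\s^n$. Let $R$ be as in \eqref{eq: R}.

\begin{defi}
Let $X$ be a normal $\s$-subgroup of $G$. A morphism $X\to G'$ is \emph{admissible} if it is $\Phi$-equivariant and agrees with $\theta$ on $X\cap\Phi$. We denote by $\mathcal{M}(X)$ the $R$-module of $\Phi$-equivariant morphisms $X\to Z'$ that are trivial on $X\cap\Phi$.
\end{defi}

If $\psi$ is admissible, then so is $t^k\psi$ for all $k\in\I$. The module $\mathcal{M}(X)$ is cut out of $\Hom_t(X,Z')$ by finitely many $R$-linear equations, so it can be computed by Corollary~\ref{cor: hom}.

\begin{lemma}\label{lemma: lift}
Let $X$ and $X'$ be normal $\s$-subgroups of $G$ and $G'$ with $Z\leq X\leq H$ and $Z'\leq X'\leq H'$, and let $\alpha\colon\ov{X}\to\ov{X'}$ be an isomorphism. One can decide whether $\alpha$ lifts to an admissible morphism $\psi\colon X\to X'$ and, if so, find such a $\psi$. The admissible lifts are then the pointwise products $\psi\cdot\chi$ with $\chi\in\mathcal{M}(X)$.
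\end{lemma}
\begin{proof}
The last assertion holds because $Z'$ is central in $X'$. For the first, form the group shift
$$Y=\{(x,x')\in X\times X'\mid\alpha(\ov{x})=\ov{x'}\}.$$
If an admissible lift exists, then $Y$ is stable under $\Phi$ and contains $(f,\theta(f))$ for all $f\in X\cap\Phi$. We test these conditions and assume that they hold.

The formula $\rho(x,x')=\psi(x)^{-1}x'$ defines a bijection between the morphisms $\psi$ that lift $\alpha$ and the morphisms $\rho\colon Y\to Z'$ with $\rho(1,z)=z$ for all $z\in Z'$. The inverse is given by $\psi(x)=x'\rho(x,x')^{-1}$, which does not depend on $x'$. Moreover, $\psi$ is admissible if and only if $\rho$ is $\Phi$-equivariant and trivial on the points $(f,\theta(f))$, $f\in X\cap\Phi$. All these conditions, including $\rho\s=\s\rho$, form a finite system of inhomogeneous $R$-linear equations for $\rho\in\Hom_t(Y,Z')$. It can be solved by Corollary~\ref{cor: hom}.
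\end{proof}

\begin{theo}\label{theo: main}
There is an algorithm that, given group shifts $G$ and $G'$ over the same index set $\I\in\{\N,\Z\}$, decides whether they are isomorphic and, if so, returns an isomorphism.
\end{theo}
\begin{proof}
Once an isomorphism is known to exist, it can be found by search. So we only have to decide existence. We may assume that $G$ and $G'$ are $1$-step, and we begin with the case $\I=\Z$. By Theorem~\ref{theo: rigidity} it suffices to decide whether some isomorphism fits a given template $(H_j,H'_j,\alpha_j)_{1\leq j\leq m}$.

\medskip
\emph{Step 1: Periodic points.} By Lemma~\ref{lemma: periodic}\,(2) we find a group $F=\Fix_{n_0}(G)$ with $G=HF$. Applying Lemma~\ref{lemma: periodic}\,(1) to $H_1\times\cdots\times H_m\to H$, we find a multiple $n$ of $n_0$ such that $F\cap H\leq F_1\cdots F_m$, where $F_j=\Fix_n(H_j)$. The groups $F_j$ are normalized by $F$. So $\Phi=F_1\cdots F_mF$ is a $\s$-subgroup of $\Fix_n(G)$, and
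\begin{equation}\label{eq: Phi}
G=H\Phi,\qquad H\cap\Phi=(H_1\cap\Phi)\cdots(H_m\cap\Phi).
\end{equation}
Put $t=\s^n$. We treat separately the $n^m$ templates obtained by replacing $\alpha_j$ by $\s^{i_j}\alpha_j$ with $0\leq i_j<n$. Then we need only look for isomorphisms that induce $t^{k_j}\alpha_j$ on $\ov{H_j}$ for some $k\in\Z^m$.

The restriction of an isomorphism to $\Phi$ is a morphism $\theta\colon\Phi\to\Fix_n(G')$ with
\begin{equation}\label{eq: theta}
\theta^{-1}(H')=H\cap\Phi,\qquad H'\theta(\Phi)=G'.
\end{equation}
There are finitely many such $\theta$, and we treat them separately as well. It remains to decide:
\begin{enumerate}
\item[(a)] There is an isomorphism $G\to G'$ that extends $\theta$ and induces $t^{k_j}\alpha_j$ on $\ov{H_j}$ for some $k\in\Z^m$.
\end{enumerate}

\emph{Step 2: Gluing.} We claim that (a) is equivalent to:
\begin{enumerate}
\item[(b)] There are $k\in\Z^m$ and admissible lifts $\psi_j\colon H_j\to H'_j$ of the $\alpha_j$ such that all the maps $t^{k_j}\psi_j$ restrict to one and the same isomorphism $Z\to Z'$.
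\end{enumerate}
If $\f$ is as in (a), the restrictions $\psi_j$ of $t^{-k_j}\f$ to $H_j$ satisfy (b). Conversely, assume (b). The kernel of $H_1\times\cdots\times H_m\to H$ consists of the tuples in $Z^m$ with product $1$. So the maps $t^{k_j}\psi_j$, whose images commute, combine to a morphism $\psi\colon H\to H'$. It is admissible by \eqref{eq: Phi}. Hence $\f(xf)=\psi(x)\theta(f)$, for $x\in H$ and $f\in\Phi$, defines a morphism $G\to G'$. It induces isomorphisms $Z\to Z'$ by (b), $H/Z\to H'/Z'$ by \eqref{eq: direct}, and $G/H\to G'/H'$ by \eqref{eq: theta}. So $\f$ is an isomorphism.

\medskip
\emph{Step 3: The orbit problem.} Let $E$ be the $R$-algebra of $\Phi$-equivariant morphisms $Z'\to Z'$, and let $P$ be the right $E$-module of $\Phi$-equivariant morphisms $Z'\to Z$. Both can be computed by Corollary~\ref{cor: hom}. If $P$ contains an isomorphism, then $P\simeq E$ and every generator of $P$ is an isomorphism. So by Proposition~\ref{prop: free} we can decide whether $P$ contains an isomorphism. If it does not, (b) fails. Otherwise we fix an isomorphism $\eta\in P$.

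Next we apply Lemma~\ref{lemma: lift} to each $\alpha_j$. If one of them has no admissible lift, (b) fails. Otherwise we fix admissible lifts $\psi_j$ and put
$$e_j=\psi_j\eta\in E,\qquad L_j=\{\chi\eta\mid\chi\in\mathcal{M}(H_j)\}\subseteq E.$$
Then $L_j$ is a left ideal, and composing the admissible lifts of $\alpha_j$ with $\eta$ gives exactly the coset $e_j+L_j$. Thus (b) holds if and only if there are $k\in\Z^m$ and $u\in E^\times$ such that
$$u\in t^{k_j}e_j+L_j\quad\text{ for } j=1,\ldots,m.$$
This is decided by Proposition~\ref{prop: orbit with shifts}, applied to $V_j=E/L_j$, $v=(1,\ldots,1)$ and $w=(e_1,\ldots,e_m)$.

\medskip
Finally, let $\I=\N$. By Proposition~\ref{prop: one-sided rigidity} it suffices to decide whether some isomorphism induces a given isomorphism $\alpha_1\colon\ov{H}\to\ov{H'}$. We take $m=1$, $H_1=H$, $H_1'=H'$ and $k=0$, choose $\Phi=\Fix_n(G)$ with $G=H\Phi$, and run through the morphisms $\theta$ that satisfy \eqref{eq: theta}. Steps~2 and~3 apply, now over $R=(\Z/N)[t]$, and leave us with the question whether $e_1+L_1$ contains a unit. This is decided by Corollary~\ref{cor: orbit}.
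\end{proof}

\begin{cor}\label{cor: list}
For each $\I$ there is a computable list of group shifts that contains exactly one member of each isomorphism class. Given a group shift, one can compute its position in the list and an isomorphism to the listed group shift.
\end{cor}
\begin{proof}
Enumerate all pairs $\mathcal{E}\leq\G\times\G$ and discard a group shift whenever it is isomorphic to an earlier one. To locate a given group shift, compare it with the members of the list in turn.
\end{proof}

\section{Several commuting automorphisms}\label{sec: higher}

In this section we prove Theorem~C. A group shift on $\Z^d$ is a closed shift-invariant subgroup of $\G^{\Z^d}$, given by finitely many forbidden patterns. The proof of Theorem~\ref{theo: main} used that the homoclinic points are dense in an open subgroup. For $d=2$ there are infinite group shifts without non-trivial homoclinic points, such as Ledrappier's three-dot system. We will use commutators between two systems of this kind to express the substitutions $f(x)\mapsto f(x^m)$, and with them the steps of a computation.

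\subsection{An undecidable functional equation}

Let $p$ be an odd prime. The following lemma is a linear version of the encoding of counter machines by piecewise affine maps, which is due to M.~Minsky \cite{Min} and J.~H.~Conway \cite{Con}.

\begin{lemma}\label{lemma: Collatz}
There are integers $q_i,r_i$ and $m_i,n_i\geq1$, $i=1,\ldots,l$, such that it is undecidable, given $n\in\Z$, whether the equation
\begin{equation}\label{eq: flow}
\sum_{i=1}^l\big(x^{q_i}f_i(x^{m_i})-x^{r_i}f_i(x^{n_i})\big)=x^n-1
\end{equation}
has a solution in Laurent polynomials $f_1,\ldots,f_l$ over $\F_p$.
\end{lemma}
\begin{proof}
Consider the graph on $\Z$ with the edges $q_i+m_ik\to r_i+n_ik$, where $k\in\Z$. The left hand side of \eqref{eq: flow} runs through the span of the differences $x^a-x^b$, where $a\to b$ is an edge. So \eqref{eq: flow} is solvable if and only if $n$ and $0$ lie in the same component of the underlying undirected graph. A translate of such a graph has the same form. It therefore suffices to find one in which some component is undecidable.

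Take a counter machine with undecidable halting problem that empties its counters before it halts \cite{Min}. Let $0,\ldots,M-1$ be its states, with $0$ the halting state. Index the counters by distinct primes $\ell$, and encode the configuration with state $q$ and counter values $c_\ell$ by $q+M\prod\ell^{c_\ell}$. An instruction in state $q$ that increments the counter $\ell$ gives the edges $q+Mk\to q'+M\ell k$. An instruction that decrements the counter $\ell$ if possible, and otherwise jumps, gives the edges
$$q+M\ell k\to q'+Mk\quad\text{ and }\quad q+M(\ell k+e)\to q''+M(\ell k+e),\quad 0<e<\ell.$$
Every integer has at most one outgoing edge, and $M$ has none. So the component of $M$ consists of the integers whose forward path reaches $M$. It contains the code of a configuration if and only if the machine, started there, halts with empty counters.
\end{proof}

\subsection{The construction}

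Put
$$\Lambda_1=\F_p[x,x^{-1},(1+x)^{-1}],\qquad\Lambda_2=\F_p[y,y^{-1},(1-y)^{-1}],\qquad\Lambda=\Lambda_1\otimes\Lambda_2.$$
All tensor products are over $\F_p$. Let $s_1,s_2$ be the generators of $\Z^2$ and let $R_2=\F_p[s_1^{\pm1},s_2^{\pm1}]$. We let $(s_1,s_2)$ act on $\Lambda_1$-modules as $(x,1+x)$, on $\Lambda_2$-modules as $(y,1-y)$, and on $\Lambda$-modules diagonally, as $(xy,(1+x)(1-y))$. Then $\Lambda_1$ and $\Lambda_2$ are quotients of $R_2$. In $\Lambda$ we have $x-y=s_1+s_2-1$, and
$$\Lambda=R_2[x]/\big(x^2-(s_1+s_2-1)x-s_1\big)$$
is free of rank two over $R_2$.

Let $U=\Lambda_1^{2l+1}$, with elements $a=(a_0,a_1,\ldots,a_l,a'_1,\ldots,a'_l)$, and let $V=\Lambda_2^{l+1}$, with elements $b=(b_0,\ldots,b_l)$. A hat now denotes the compact group of $\F_p$-linear forms. For a non-zero $\Lambda$-submodule $W$ of $U\otimes V$, let $G(W)$ be the space $\widehat{U}\times\widehat{V}\times\widehat{W}$ with the Heisenberg multiplication
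$$(\xi,\eta,\zeta)(\xi',\eta',\zeta')=\big(\xi+\xi',\ \eta+\eta',\ \zeta+\zeta'+(\xi\otimes\eta')|_W\big).$$
This is a profinite group of class two and exponent $p$, on which $\Z^2$ acts by automorphisms.

A presentation of $G(W)$ as a group shift can be computed from generators of $W$. Indeed, choose finite subspaces $U_*$, $V_*$ and $W_*\subseteq U_*\otimes V_*$ that generate $U$, $V$ and $W$ over $R_2$. Restriction is a homomorphism from $G(W)$ to the finite group $\G=\widehat{U_*}\times\widehat{V_*}\times\widehat{W_*}$, and it induces an embedding $G(W)\to\G^{\Z^2}$. The image is defined by the translates of finitely many linear equations, which are read off from presentations of the three $R_2$-modules.

The Haar measure of $G(W)$ is the product of the Haar measures of the three factors. Every non-zero element of $U\oplus V\oplus W$ has trivial stabilizer in $\Z^2$, so the action is mixing.

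\begin{lemma}\label{lemma: Heisenberg}
The group shifts $G(W)$ and $G(W')$ are isomorphic if and only if there are $A\in\GL_{\Lambda_1}(U)$ and $B\in\GL_{\Lambda_2}(V)$ with $(A\otimes B)(W')=W$.
\end{lemma}
\begin{proof}
Such a pair gives an isomorphism by duality. Conversely, let $\f\colon G(W)\to G(W')$ be an isomorphism. The commutator of $(\xi,\eta,\zeta)$ and $(\xi',\eta',\zeta')$ is $(\xi\otimes\eta'-\xi'\otimes\eta)|_W\in\widehat{W}$. As the forms $\xi\otimes\eta$ separate the points of $U\otimes V$, the closed commutator subgroup is $\widehat{W}$. So $\f$ induces, by duality, an isomorphism $C\colon W'\to W$ and an $R_2$-automorphism of $U\oplus V$. The element $s_2-s_1-1$ acts as zero on $U$ and as the unit $-2y$ on $V$. Hence this automorphism has the form $A\oplus B$. Since $\f$ preserves commutators, $(\xi\otimes\eta)(Cw)=(\xi A\otimes\eta B)(w)$ for all $\xi$, $\eta$ and $w\in W'$. Thus $C$ is the restriction of $A\otimes B$.
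\end{proof}

For $n\in\Z$ we define $\Lambda$-linear maps
$$\mu_n\colon U\otimes V\to\bigoplus_{i=1}^l\frac{\Lambda}{(y-x^{m_i})}\oplus\bigoplus_{i=1}^l\frac{\Lambda}{(y-x^{n_i})}\oplus\frac{\Lambda}{(y-x)},\qquad\omega\colon U\otimes V\to\frac{\Lambda}{(xy-1)}$$
by $\omega(a\otimes b)=a_0b_0$ and
$$\mu_n(a\otimes b)=\Big((a_ib_0-a_0b_i)_i,\ (a'_ib_0-a_0b_i)_i,\ \sum_{i=1}^l(x^{q_i}a_i-x^{r_i}a'_i)b_0-(x^n-1)a_0b_0\Big).$$
The map $\mu_n$ encodes \eqref{eq: flow}, and $\omega$ serves to single out the coordinates $a_0$ and $b_0$. Each of the displayed quotients of $\Lambda$ is a domain into which $\Lambda_1$ and $\Lambda_2$ embed. We set
$$W_n=\ker(\mu_n)\cap\ker(\omega)\quad\text{ and }\quad G_n=G(W_n).$$

\begin{lemma}\label{lemma: reduction}
We have $G_n\simeq G_0$ if and only if \eqref{eq: flow} has a solution.
\end{lemma}
\begin{proof}
Let $(f_i)$ be a solution. Let $A$ add $f_i(x^{m_i})a_0$ to $a_i$ and $f_i(x^{n_i})a_0$ to $a'_i$, and let $B$ add $f_i(y)b_0$ to $b_i$, for $i=1,\ldots,l$. Then $\mu_n\circ(A\otimes B)=\mu_0$ and $\omega\circ(A\otimes B)=\omega$. So $A\otimes B$ maps $W_0$ onto $W_n$, and $G_n\simeq G_0$.

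Conversely, if $G_n\simeq G_0$, then Lemma~\ref{lemma: Heisenberg} gives $A$ and $B$ with $(A\otimes B)(W_0)=W_n$. The element $g=xy-1$ kills the target of $\omega$ and acts injectively on the target of $\mu_n$. For $h=(y-x)\prod_i(y-x^{m_i})(y-x^{n_i})$ it is the other way around. Hence
$$\ker(\mu_n)=\{w\mid gw\in W_n\}\quad\text{ and }\quad\ker(\omega)=\{w\mid hw\in W_n\},$$
and likewise for $n=0$. As $A\otimes B$ is $\Lambda$-linear, it maps $\ker(\mu_0)$ onto $\ker(\mu_n)$ and $\ker(\omega)$ onto itself. The set of $u\in U$ with $u\otimes V\subseteq\ker(\omega)$ is the hyperplane $u_0=0$. So $A$ maps this hyperplane onto itself, and the same holds for $B$.

Let $e\in U$ and $e'\in V$ be the basis vectors with index $0$, and put $a=Ae$ and $b=Be'$. By the above, $a_0$ and $b_0$ are units. Since $\mu_0(e\otimes e')=0$, we have $\mu_n(a\otimes b)=0$. After dividing $a$ by $a_0$ and $b$ by $b_0$, this says that
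$$a_i=b_i(x^{m_i}),\qquad a'_i=b_i(x^{n_i}),\qquad\sum_i(x^{q_i}a_i-x^{r_i}a'_i)=x^n-1.$$
As $p$ is odd, $a_i\in\Lambda_1$ has no pole at $x=1$. So $b_i\in\Lambda_2$ has no pole at $y=1$ and is a Laurent polynomial. Thus $(b_1,\ldots,b_l)$ solves \eqref{eq: flow}.
\end{proof}

\begin{theo}\label{theo: undecidable}
For every $d\geq2$ and every odd prime $p$ there is a computable family $(G_n)_{n\in\Z}$ of mixing, pairwise topologically conjugate group shifts on $\Z^d$, of nilpotency class two and exponent $p$, for which it is undecidable whether $G_n\simeq G_0$.
\end{theo}
\begin{proof}
Let $d=2$. By Lemmas~\ref{lemma: Collatz} and~\ref{lemma: reduction}, only the topological conjugacy remains to be shown. The module $(U\otimes V)/W_n$ embeds into a sum of one-dimensional domains, so no maximal ideal of $\Lambda$ is associated to it. As $\Lambda$ is regular of dimension two, the Auslander-Buchsbaum formula shows that $W_n$ is projective over $\Lambda$, and hence over $R_2$. Finitely generated projective modules over a Laurent polynomial ring over a field are free \cite{Swa}. The rank of $W_n$ is that of $U\otimes V$. So the $R_2$-modules $W_n$ are all isomorphic, and the $\Z^2$-spaces $\widehat{U}\times\widehat{V}\times\widehat{W_n}$ are all topologically conjugate.

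For $d>2$ we use the group shifts $G_n^{\Z^{d-2}}$, on which $\Z^2$ acts coordinatewise and $\Z^{d-2}$ acts by shifting. They are again mixing and topologically conjugate. The subgroup of points fixed by $\Z^{d-2}$ is $G_n$, with its action of $\Z^2$. So $G_n^{\Z^{d-2}}\simeq G_0^{\Z^{d-2}}$ if and only if $G_n\simeq G_0$.
\end{proof}

\end{document}
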